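\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The coniveau filtration of a Stein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{AMS Classification} 32E10, 32Q56, 32C25, 14C30, 14F42.

\parag{Key words} Stein Manifold -- Coniveau -- Oka Principle -- Cohomology with Supports.

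\parag{Abstract} A cohomology class has coniveau at least $c$ when it vanishes outside an analytic subset of codimension at least $c$. We prove that on a Stein manifold of finite homotopy type this condition is topological, in every degree and every codimension, with integral or finite coefficients. More precisely, it is preserved under pull-back by any \emph{continuous} map to any complex manifold. The main tool is the construction of Oka varieties carrying prescribed cohomology classes with supports.

\section*{Introduction}

Let $M$ be a complex manifold and $\Lambda$ an abelian group. We denote by $N^cH^i(M,\Lambda)$ the group of classes which vanish on the complement of some closed analytic subset of codimension at least $c$. These groups form the {\bf coniveau filtration}. On a projective manifold it is the subject of the generalized Hodge conjecture, and it depends strongly on the complex structure. On a Stein manifold $X$ the following is known.

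\begin{enumerate}
\item By Grauert's Oka principle, each class of even degree has a non-zero multiple which is the class of an analytic cycle (see \cite{CG}).
\item One cannot dispense with the multiple. Atiyah and Hirzebruch \cite{AH} found obstructions for integral classes, which were refined by Totaro \cite{To}.
\item Benoist \cite{B2} recently proved that $N^1H^i(X,\Z)=H^i(X,\Z)$ for $i\geq2$, and that each class of positive degree is a holomorphic pull-back from an affine variety. His results hold on all Stein spaces of finite dimension.
\end{enumerate}

None of these statements sees the complex structure of $X$. This raises the question whether the whole integral filtration obeys the Oka principle. To our knowledge it has remained open for $c\geq 2$, apart from the cases which Chern classes settle. We give a positive answer when $X$ has the homotopy type of a finite complex. This covers all affine algebraic manifolds and all strongly pseudoconvex Stein domains.

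\begin{main}\label{A}
Let $X$ be a Stein manifold of finite homotopy type, let $\Lambda$ be $\Z$ or $\Z/m$, and let $c\geq1$. For $\alpha\in H^i(X,\Lambda)$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item The class $\alpha$ lies in $N^cH^i(X,\Lambda)$.
\item There are a complex manifold $M$, a {\bf continuous} map $g\colon X\to M$ and a class $\beta\in N^cH^i(M,\Lambda)$ with $\alpha=g^*\beta$.
\item There are a smooth algebraic variety $Y$, a {\bf holomorphic} map $h\colon X\to Y$ and a class $\gamma\in H^i(Y,\Lambda)$, vanishing outside an {\bf algebraic} subset of codimension at least $c$, with $\alpha=h^*\gamma$.
\end{enumerate}
\end{main}

In particular the filtration is a homotopy invariant of $X$. Two difficulties arise in passing from (ii) to (i).

The first is that $M$ may be hyperbolic, so that $g$ need not be homotopic to a holomorphic map. Guo, Kusakabe and Wang \cite[Theorem 6.7]{GKW} embed any Stein manifold, by a homotopy equivalence, in an Oka manifold. We need more, since the support of $\beta$ must extend with the same codimension. For algebraic supports this can be achieved.

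\begin{main}\label{B}
Let $V$ be a smooth affine variety and $Z\subset V$ an algebraic subset of codimension at least $c\geq1$. There exist a smooth variety $Y$ which is an Oka manifold, an algebraic subset $Z_Y\subset Y$ of codimension at least $c$, and a morphism $\sigma\colon V\to Y$ with $\sigma^{-1}(Z_Y)=Z$, such that
$$\sigma^*\colon H^i_{Z_Y}(Y,\Lambda)\longrightarrow H^i_Z(V,\Lambda)$$
is surjective for every $i$ and every $\Lambda$.
\end{main}

A point of $Y$ records a polynomial map which meets $Z$ in a finite set, together with a marked part of this set. This is a form of the Pontryagin--Thom construction, close in spirit to Voevodsky's framed correspondences \cite{GP}. The marking is encoded by the equation of the quadrics used as models of spheres in \cite{ADF}.

The second difficulty is that the support of $\beta$ is only analytic. With finite coefficients it can be made algebraic by a comparison theorem of Benoist \cite{B1}. With integral coefficients a Bockstein obstruction remains. We remove it with the help of motivic cohomology, at the price of enlarging the support.

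Section 1 gives a criterion for the Oka property, and Theorem \ref{B} is proved in Section 2. Section 3 deals with the second difficulty, and Section 4 contains the proof of Theorem \ref{A} and some applications. The finiteness assumption on $X$ is not needed when $M$ and the support of $\beta$ are algebraic (Corollary \ref{algsource}). We do not know whether it can be removed in general.

\parag{Terminology and Notations}
\begin{itemize}
\item Manifolds are connected and second countable. Varieties are irreducible and quasi-projective over $\C$. Analytic and algebraic subsets are closed.
\item We put $H^i_Z(M,\Lambda):=H^i(M,M\setminus Z;\Lambda)$ in singular cohomology. On a variety, $N^c_{\rm alg}$ denotes the filtration defined by algebraic subsets.
\item A complex manifold $Y$ is {\bf Oka} if each holomorphic map to $Y$ from a neighborhood of a compact convex set $K\subset\C^d$ is a uniform limit on $K$ of entire maps $\C^d\to Y$. We use three standard results (\cite{Gr}, \cite[Chapters 5 and 8]{Fo}).
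\begin{enumerate}
\item[(O1)] A continuous map from a Stein manifold $X$ to an Oka manifold $Y$ is homotopic to a holomorphic map.
\item[(O2)] For each holomorphic map $h\colon X\to Y$ between such manifolds there is a holomorphic map $H\colon X\times\C^s\to Y$ with $H(\cdot,0)=h$, such that each $H(x,\cdot)$ is a submersion at $0$.
\item[(O3)] The complement in $\C^s$ of an algebraic subset of codimension at least $2$ is Oka.
\end{enumerate}
\item A {\bf spray} on a variety $\bar Y$ is a morphism $s\colon\bar Y\times\C\to\bar Y$ with $s(\eta,0)=\eta$. Its {\bf velocity} at $\eta$ is $\partial_ts(\eta,0)$.
\end{itemize}

\section{A criterion for the Oka property}

The sprays which we shall construct do not preserve the open set on which they dominate. The following variant of the method of composed sprays of Gromov \cite{Gr} and Forstneri\v c \cite[Chapter 6]{Fo} allows for this.

\begin{prop}\label{crit}
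Let $\bar Y$ be a smooth variety, $B\subsetneq\bar Y$ an algebraic subset and $Y:=\bar Y\setminus B$. Let $s_1,\dots,s_k$ be sprays on $\bar Y$. Assume that:
\begin{enumerate}[(a)]
\item their velocities span $T_\eta Y$ at each $\eta\in Y$;
\item for each $j$ we have $s_j(\eta,\C)\subset Y$ for all $\eta$ in a dense Zariski open set;
\item there is a dominant morphism from an affine space to $\bar Y$ under which the preimage of $B$ has codimension at least $2$.
\end{enumerate}
Then $Y$ is an Oka manifold.
\end{prop}

\parag{Proof} Fix a compact convex set $K\subset\C^d$, which we may assume to contain $0$. Call a morphism $g\colon\C^d\times\C^r\to\bar Y$ \emph{good} if it is dominant and $g^{-1}(B)$ has codimension at least $2$.

If $g$ is good and $p$ is a polynomial on $\C^d$, then
$$g'(x,u,t):=s_j\big(g(x,u),\,p(x)+t\big)$$
is good. Indeed, a change of the variable $t$ reduces us to $p=0$, and dominance is clear. The part of $g'^{-1}(B)$ lying over $g^{-1}(B)$ has codimension at least $2$. The remaining part has finite fibers over $\C^d\times\C^r$, since it avoids $t=0$. By (b) and the dominance of $g$, it lies over a proper algebraic subset. So it also has codimension at least $2$.

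Let $\mathcal F$ be the set of holomorphic maps from neighborhoods of $K$ to $Y$ which are uniform limits on $K$ of maps $g(\cdot,0)$ with $g$ good. Let $S\colon\bar Y\times\C^k\to\bar Y$ be obtained by applying $s_1,\dots,s_k$ in succession. By the previous paragraph and polynomial approximation on $K$, we have:
\begin{itemize}
\item[$(*)$] If $f\in\mathcal F$, if $\xi$ is holomorphic near $K$ and if $S(f,\xi)$ takes its values in $Y$, then $S(f,\xi)\in\mathcal F$.
\end{itemize}
By (a), $S(\eta,\cdot)$ is a submersion at $0$ for $\eta\in Y$. By (c), $\mathcal F$ contains a constant map. Moving along a path by small steps and using $(*)$, we see that it contains all constant maps.

Now let $f$ be any holomorphic map to $Y$ defined near $K$, and put $f_\theta(x):=f(\theta x)$. Over a convex neighborhood of $[0,1]\times K$, the kernels of the differentials at $0$ of the maps $S(f_\theta(x),\cdot)$ admit a holomorphic complementary subbundle. On its fibers these maps are biholomorphic near $0$, uniformly on compact sets. Hence there is $\varepsilon>0$ such that, whenever $|\theta-\theta'|<\varepsilon$ in $[0,1]$, we have $f_{\theta'}=S(f_\theta,\xi)$ with $\xi$ holomorphic near $K$. It follows from $(*)$ that $f\in\mathcal F$.

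Finally choose a good $g$ with $g(\cdot,0)$ close to $f$ on $K$. Then $K\times\{0\}$ avoids $g^{-1}(B)$. By (O3), the map $x\mapsto(x,0)$ is a uniform limit on $K$ of entire maps avoiding $g^{-1}(B)$. Composing them with $g$ gives the required approximation of $f$. \qed

\section{Oka varieties carrying prescribed supports}

The goal of this section is to prove Theorem \ref{B}. We assume that $Z\neq\emptyset$.

We may replace $V$ by the total space of a vector bundle over it, and $Z$ by its preimage, and then compose $\sigma$ with the zero section. Taking the normal bundle of an affine embedding makes the tangent bundle trivial. The normal bundle of any affine embedding is then stably trivial, and it becomes trivial after adding coordinates. So we assume that $V$ has dimension $n$ and is closed in $W:=\C^{n+N}$, with $N\geq1$, and that there are linear maps $\nu_v\colon\C^N\to W$, algebraic in $v\in V$, with
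$$T_vV\oplus\nu_v(\C^N)=W.$$
Let $f_1,\dots,f_r$ generate the ideal of $Z$ in $W$. The codimension of $Z$ in $W$ is at least $N+c$.

\subsection{Polynomial maps meeting $Z$ in a finite set}

Choose linear coordinates in $W$ such that the asymptotic cone of $Z$ meets $\C^N\times\{0\}$ only at the origin. For $D\geq2$ let $P\subset\C[\zeta_1,\dots,\zeta_N]$ be the space of polynomials of degree $<D$. Consider the affine space of polynomial maps $\C^N\to W$
$$\A=\A_D:=(\zeta_1^D,\dots,\zeta_N^D,0,\dots,0)+P\otimes W .$$
Put $\varphi_b:=f_b(F(\zeta))\in\OO(\A)[\zeta]$ and $\varphi:=(\varphi_1,\dots,\varphi_r)$.

The algebra $\OO(\A)[\zeta]/(\varphi)$ is finite over $\OO(\A)$. Indeed, if $F$ stays bounded and $|\zeta|\to\infty$, the limit points of $F(\zeta)/|\zeta|^D$ are non-zero points of $\C^N\times\{0\}$, so that eventually $F(\zeta)\notin Z$. The affine morphism $\{\varphi=0\}\to\A$ is therefore proper. It follows that the length $\lambda(F)$ of the scheme $F^{-1}(Z)$ is finite, and upper semi-continuous for the Zariski topology.

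We shall use the following interpolation property. If $\zeta^1,\dots,\zeta^s$ are distinct points, the polynomials of degree $<\sum k_a$ surject onto $\C[\zeta]/\prod\m_{\zeta^a}^{k_a}$.

\begin{lemma}\label{length}
For each $s\geq2$ there is an integer $\ell\geq 1$ with the following property. Let $D>2\ell$. Among the maps $F\in\A_D$ having any given $1$-jet at $0$, those for which $F^{-1}(Z)\setminus\{0\}$ has length at least $\ell$ lie in an algebraic subset of codimension at least $s$.
\end{lemma}

\parag{Proof} We begin with an argument in the manner of Tougeron \cite{Tou}. For a germ $F\colon(\C^N,0)\to W$ put $Q:=\OO_{\C^N,0}/(f_1\circ F,\dots,f_r\circ F)$. In the space of $j$-jets of such germs, let $B_j$ be the algebraic subset defined by $\dim Q/\m_0^{j+1}Q>j$. Outside $B_j$ we have $\dim Q\leq j$, by Nakayama's lemma. Hence $B_{j+1}$ is contained in the preimage of $B_j$.

We claim that the codimension of $B_j$ tends to infinity. If not, it is eventually constant. From then on, each component of $B_{j+1}$ of minimal codimension is the preimage of a component of $B_j$, so the number of such components is eventually constant as well. Thus, for some $j$, there is a $j$-jet all of whose extensions satisfy $\dim Q=\infty$. But this jet is the jet of an element of $\A_{j+1}$, which is a contradiction.

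Choose $j\geq1$ such that $B_j$ has codimension at least $s+N$, and put $\ell:=js$. If $F^{-1}(Z)\setminus\{0\}$ has length at least $\ell$, then either the $j$-jet of $F$ at some $\zeta\neq0$ lies in $B_j$, or $F$ sends $s$ distinct non-zero points into $Z$. By interpolation these jets and values can be prescribed independently of the $1$-jet at $0$. So the first condition has codimension at least $(s+N)-N$, and the second at least $s(N+c)-sN$. \qed

From now on we fix $s:=n+2$, the corresponding $\ell$, and $D:=2\ell+1$. We put
$$\A^\circ:=\{F\in\A\ |\ \lambda(F)\leq\ell\}.$$

\begin{cor}\label{family}
\begin{enumerate}[(i)]
\item The set $\A\setminus\A^\circ$ has codimension at least $2$.
\item There is a morphism $V\to\A^\circ$, $v\mapsto F_v$, with $F_v(\zeta)=v+\nu_v(\zeta)+O(|\zeta|^2)$.
\end{enumerate}
\end{cor}

\parag{Proof} If $\lambda(F)>\ell$, then either $F(0)\in Z$, which is a condition of codimension at least $N+c\geq2$, or $F$ is as in the lemma. This gives (i).

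For $v\in V$ and $\delta\in P_2:=(P\cap\m_0^2)\otimes W$, let $F_{v,\delta}\in\A$ have $v+\nu_v+\delta$ as its part of degree $<D$. It is transverse to $V$ at $0$, so $F_{v,\delta}^{-1}(Z)$ has length at most $1$ at $0$. By the lemma, the pairs $(v,\delta)$ with $F_{v,\delta}\notin\A^\circ$ form a subset of codimension $>n$ in $V\times P_2$. This subset does not project onto $P_2$, and we take $\delta$ outside its image. \qed

\subsection{Marking a part of the intersection}

By finiteness, the ideal $(\varphi)$ contains a monic polynomial $p_a\in\OO(\A)[\zeta_a]$ for each $a$. The algebra
$$A:=\OO(\A)[\zeta]/(p_1,\dots,p_N)$$
is free of finite rank over $\OO(\A)$. We write $A_F$ for its fiber at $F$ and define the affine scheme
$$\bar Y:=\big\{(F,e,y)\ |\ F\in\A,\ e\in A_F,\ y\in A_F^r,\quad e(1-e)=y\cdot\varphi\big\}.$$
Let $Y$ be the part of $\bar Y$ lying over $\A^\circ$. The equation says that $e$ induces an idempotent on $F^{-1}(Z)$. The points where $e=1$ are the marked ones.

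The equation implies that $(1-2e)^2+4y\cdot\varphi=1$. So its linearization in $(e,y)$ is given by the unimodular row $(1-2e,-\varphi)$, and $\bar Y\to\A$ is smooth. For general $F$ the set $F^{-1}(Z)$ is empty. Then $\varphi$ is unimodular, and the fiber of $\bar Y$ is a bundle of affine spaces over $A_F$, hence is connected. Therefore $\bar Y$ is a smooth irreducible affine variety.

\begin{prop}\label{oka}
The variety $Y$ is an Oka manifold.
\end{prop}

The proof uses the following lemma.

\begin{lemma}\label{lift}
Let $A'$ be a commutative ring, $t\in A'$, $\phi\in A'^r$, and let $\epsilon$ be an idempotent of $A'/(\phi)$. Let $(e_0,y_0)$ be a solution of $e(1-e)=y\cdot\phi$ in $A'/(t)$ such that $e_0\equiv\epsilon$ modulo $(t,\phi)$. Then $(e_0,y_0)$ lifts to a solution in $A'$.
\end{lemma}

\parag{Proof} Choose $e$ lifting both $\epsilon$ and $e_0$, and $y$ lifting $y_0$. Then $y\cdot\phi-e(1-e)=th$ for some $h$, and $th\in(\phi)$. Put $k:=(1-2e)h$. Modulo $(\phi)$ we have $(1-2e)^2\equiv1$ and $tk^2\equiv0$. So $k(1-2e)-tk^2=h+z\cdot\phi$ for some $z$, and
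$$(e+tk)(1-e-tk)=e(1-e)+t(h+z\cdot\phi)=(y+tz)\cdot\phi .$$
The pair $(e+tk,\,y+tz)$ is the required solution. \qed

\parag{Proof of Proposition \ref{oka}} We verify the hypotheses of Proposition \ref{crit}.

\medskip
{\sc First step: vertical sprays.} Let $a$ run through a basis of $A$ and let $b\neq b'$ be indices. Leaving the other coordinates fixed, each of the formulas
\begin{align*}
(e,y_b)&\longmapsto\big(e+ta\varphi_b,\ y_b+ta(1-2e)-t^2a^2\varphi_b\big),\\
(y_b,y_{b'})&\longmapsto\big(y_b+ta\varphi_{b'},\ y_{b'}-ta\varphi_b\big)
\end{align*}
defines a spray on $\bar Y$. These sprays preserve $F$, so they satisfy (b). The kernel of a unimodular row is generated by the Koszul relations. Hence their velocities span the vertical tangent spaces of $\bar Y\to\A$.

Applying them in succession to the section $F\mapsto(F,0,0)$ gives a dominant morphism $\A\times\C^k\to\bar Y$ over $\A$. By Corollary \ref{family} (i), it satisfies (c).

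\medskip
{\sc Second step: sprays which move $F$.} Put $R:=\OO(\bar Y)$, and let $J$ be one of the two ideals
$$J_0:=(\varphi,e),\qquad J_1:=(\varphi,1-e)$$
of $R[\zeta]$. Since $e$ is idempotent modulo $(\varphi)$, we have $J=(\varphi)+J^2$. Put $E_J:=(R\otimes P)\cap J^2$.

\parag{Claim} \emph{For each $\delta\in E_J\otimes W$ there is a spray on $\bar Y$ lying over the map $(\eta,t)\mapsto F(\eta)+t\delta(\eta)$.}

\medskip
Let $A'$ and $\phi$ be the pull-backs of $A$ and $\varphi$ by this map, and let $J':=J\,R[t,\zeta]$. In $R[t,\zeta]$ we have $\phi\equiv\varphi$ modulo $J'^2$. Hence $(\phi)\subset J'$ and $J'=(\phi)+J'^2$. So $J'/(\phi)$ is a finitely generated ideal of $R[t,\zeta]/(\phi)=A'/(\phi)$ which equals its square. It is therefore generated by an idempotent. Modulo $t$ this idempotent generates $J/(\varphi)$, so it reduces to $e$ or to $1-e$. In both cases $e$ lifts to an idempotent of $A'/(\phi)$. Lemma \ref{lift} now lifts the tautological solution $(e,y)$ to $A'$, which proves the claim.

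\medskip
{\sc Third step: domination.} Let $\eta_0\in Y$. The specialized ideals $J_0(\eta_0)$ and $J_1(\eta_0)$ of $\C[\zeta]$ are comaximal, and their product has colength at most $\ell$. As $D>2\ell$, interpolation shows that
$$P\longrightarrow\C[\zeta]/J_0(\eta_0)^2\times\C[\zeta]/J_1(\eta_0)^2$$
is surjective. This has two consequences. First,
\begin{equation}\label{sum}
P=\big(P\cap J_0(\eta_0)^2\big)+\big(P\cap J_1(\eta_0)^2\big).
\end{equation}
Second, by Nakayama's lemma, the map of finite $R$-modules $R\otimes P\to R[\zeta]/J^2$ is surjective near $\eta_0$. By right exactness, evaluation at $\eta_0$ then maps its kernel $E_J$ onto $P\cap J(\eta_0)^2$.

By Corollary \ref{family} (i), the pairs $(F,\delta)\in\A\times(P\otimes W)$ such that $F+\C\delta\not\subset\A^\circ$ lie in a proper algebraic subset $\Gamma$. Choose $(F_1,\delta_1)\notin\Gamma$ with $F_1\neq F(\eta_0)$ and $F_1^{-1}(Z)=\emptyset$, and choose $\eta_1\in Y$ over $F_1$. Then $J(\eta_1)$ is the unit ideal, so evaluation at $\eta_1$ maps $E_J$ onto $P$.

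Let $\delta_0\in(P\cap J(\eta_0)^2)\otimes W$. Since $R$ separates $\eta_0$ from $\eta_1$, there is $\delta\in E_J\otimes W$ with $\delta(\eta_0)=\delta_0$ and $\delta(\eta_1)=\delta_1$. The spray given by the claim has a velocity at $\eta_0$ which projects to $\delta_0$. It satisfies (b), because the Zariski open condition $(F(\eta),\delta(\eta))\notin\Gamma$ holds at $\eta_1$.

By (\ref{sum}) and the first step, the velocities of finitely many sprays satisfying (b) span the tangent space at $\eta_0$. They do so on a Zariski neighborhood of $\eta_0$, and (a) follows by quasi-compactness. \qed

\subsection{Proof of Theorem \ref{B}}

The evaluation map $\mathrm{ev}\colon Y\times\C^N\to W$, $((F,e,y),\zeta)\mapsto F(\zeta)$, is a submersion. Let $S$ be the open and closed part of $\mathrm{ev}^{-1}(Z)$ on which $e(\zeta)=1$. It has codimension at least $N+c$ and it is finite over $Y$. So its image $Z_Y$ is an algebraic subset of $Y$ of codimension at least $c$.

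Since $S$ is proper over $Y$, it is closed in $Y\times S^{2N}$, where $S^{2N}=\C^N\cup\{\infty\}$. Excision, restriction to the pair $(Y,Y\setminus Z_Y)\times(S^{2N},\infty)$ and desuspension define an integration map, which commutes with base change. We omit the coefficients and consider the composite
$$T\colon H^{i+2N}_Z(W)\xrightarrow{\ \mathrm{ev}^*\ }H^{i+2N}_{\mathrm{ev}^{-1}(Z)}(Y\times\C^N)\longrightarrow H^{i+2N}_S(Y\times\C^N)\xrightarrow{\ \int\ }H^i_{Z_Y}(Y).$$
The middle arrow is the projection onto a direct summand.

Take $F_v$ as in Corollary \ref{family} (ii) and put $\Psi(v,\zeta):=F_v(\zeta)$. The map $\Psi\colon V\times\C^N\to W$ is \'etale along $V\times\{0\}$, and $\Psi(v,0)=v$. So $V\times\{0\}$ is open and closed in $\Psi^{-1}(V)$, and $Z\times\{0\}$ is open and closed in $\Psi^{-1}(Z)$. Lift the idempotent which equals $1$ exactly on $Z\times\{0\}$ to an element $e$ of $A\otimes_{\OO(\A)}\OO(V)$. Then $e(1-e)=y\cdot\varphi$ for some $y$, and we obtain a morphism $\sigma\colon V\to Y$.

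By construction the pull-back of $S$ to $V\times\C^N$ is $Z\times\{0\}$, so $\sigma^{-1}(Z_Y)=Z$. Moreover $\Psi$ maps a neighborhood of $V\times\{0\}$ homeomorphically onto a neighborhood of $V$. The map $\sigma^*\circ T$ is the composite
$$H^{i+2N}_Z(W)\longrightarrow H^{i+2N}_{Z\times\{0\}}(V\times\C^N)\longrightarrow H^i_Z(V)$$
of the corresponding excision isomorphism and the desuspension isomorphism. Hence $\sigma^*$ is surjective. \qed

\begin{cor}\label{algsource}
Let $X$ be any Stein manifold, $V$ a smooth variety, $g\colon X\to V$ a continuous map and $\beta\in N^c_{\rm alg}H^i(V,\Lambda)$, where $c\geq1$ and $\Lambda$ is any abelian group. Then $g^*\beta$ satisfies conditions (i) and (iii) of Theorem \ref{A}.
\end{cor}

\parag{Proof} By Jouanolou's device we may assume that $V$ is affine. Theorem \ref{B} gives $\beta=\sigma^*\gamma$, where $\gamma$ vanishes outside $Z_Y$. By (O1), $\sigma\circ g$ is homotopic to a holomorphic map $h_0$. It is enough to deform $h_0$ to a holomorphic map $h$ transverse to a Whitney stratification of $Z_Y$. For then $h^{-1}(Z_Y)$ has codimension at least $c$, and $g^*\beta=h^*\gamma$ vanishes outside it.

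Exhaust $X$ by compact sets $K_j$, with $K_0=\emptyset$. Suppose that $h_j$ is transverse on $K_j$, and let $H$ be given by (O2) for $h_j$. By Sard's theorem there are arbitrarily small $t_j$ such that $h_{j+1}:=H(\cdot,t_j)$ is transverse on $K_{j+1}$. Transversality on a compact set is an open condition. So if the $t_j$ are successively chosen small enough, the concatenation of the homotopies $H(\cdot,\theta t_j)$, $0\leq\theta\leq1$, converges uniformly on compact sets and ends at a transverse holomorphic map. \qed

\section{From analytic to algebraic supports}

In this section we prove the following result.

\begin{thm}\label{alg}
Let $L$ be a connected finite polyhedron and $g\colon L\to M$ a continuous map to a complex manifold. Let $\beta\in N^cH^i(M,\Lambda)$, where $c\geq1$ and $\Lambda$ is $\Z$ or $\Z/m$. Then there are a smooth variety $V$, a continuous map $u\colon L\to V$ and $\gamma\in N^c_{\rm alg}H^i(V,\Lambda)$ with $u^*\gamma=g^*\beta$.
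\end{thm}

If $i<2c$ then $\beta=0$, so we assume that $i\geq2c$.

Embed $M$ real analytically in some $\R^d$, and let $\rho$ be a real analytic submersive retraction of a neighborhood onto $M$. Approximate $g$ by a piecewise linear map into this neighborhood. Its image is a connected compact polyhedron $K$. The map $\rho$ extends to a holomorphic submersion from a neighborhood of $K$ in $\C^d$ to $M$. So $\alpha:=\rho^*\beta$ vanishes, near $K$, outside an analytic subset of codimension at least $c$. It is enough to prove that $\alpha|_K$ is a continuous pull-back of a class in $N^c_{\rm alg}$.

\subsection{The tools}

Being contained in $\R^d$, the set $K$ is polynomially convex. In this section $R:=\OO(K)$ is the ring of germs of holomorphic functions along $K$.

\begin{enumerate}
\item[(T1)] The ring $R$ is Noetherian \cite{Fr} and regular of dimension $d$, and its maximal ideals are the points of $K$. By Popescu's theorem \cite{Po} it is a filtered colimit of smooth $\C$-algebras.
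\end{enumerate}

We call {\bf model} a smooth affine variety $V$ with a morphism $\mathrm{Spec}\,R\to V$. It comes with a holomorphic map $u$ from a neighborhood of $K$ to $V$. The motivic cohomology $H^i(R,\Lambda(q))$ is the colimit of that of the models, so there are class maps $\cl\colon H^i(R,\Lambda(q))\to H^i(K,\Lambda)$. We let $\tau\in H^0(\C,\Z/m(1))$ be the root of unity with $\cl(\tau)=1$.

\begin{enumerate}
\item[(T2)] (Benoist \cite[Theorem 6.1]{B1}.) For $f_1,\dots,f_r\in R$, the comparison map
$$H^i_{\text{\'et}}(\mathrm{Spec}\,R\setminus\{f=0\},\Z/m)\longrightarrow\varinjlim_{U\supset K}H^i(U\setminus\{f=0\},\Z/m)$$
is bijective. For $f=1$ this gives $H^i_{\text{\'et}}(R,\Z/m)\simeq H^i(K,\Z/m)$.

\item[(T3)] (Rost and Voevodsky, see \cite{HW}; Bloch and Ogus \cite{BO}.) Let $V$ be a smooth variety and $\varepsilon\colon V_{\text{\'et}}\to V_{\rm Zar}$ the natural map. Then $\Z/m(q)$ is the truncation of $R\varepsilon_*\Z/m$ in degrees $\leq q$. If $Z$ has codimension at least $c$, then $H^p_Z(V,R^j\varepsilon_*\Z/m)=0$ for $p<c$.

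\item[(T4)] On a smooth variety $V$, each element of $H^i(V,\Lambda(q))$ vanishes outside an algebraic subset of codimension at least $i-q$. Indeed it is represented by a cycle of codimension $q$ in $V\times\Delta^{2q-i}$ (see \cite[Theorem 19.1]{MVW}), and one takes the closure of the projection of this cycle.

\item[(T5)] The map $K_j(R;\Z/m)\to K^{-j}_{\rm top}(K;\Z/m)$ is injective for $j\geq0$. For $j=0$ the source is $K_0(R)/m$, and $K_0(R)=K^0_{\rm top}(K)$ by Grauert's theorem. For $j\geq1$, algebraic and topological $K$-theory with finite coefficients agree for commutative complex Banach algebras (Prasolov \cite{Pr}, Fischer \cite{Fi}; see \cite{Ro}). One applies this to the closures of the polynomials on a basis of polynomially convex compact neighborhoods of $K$, whose colimit is $R$.

\item[(T6)] The slice tower $(f_q\KGL)$ of the motivic spectrum of algebraic $K$-theory has layers $\Sigma^{2q,q}H\Z$ \cite{Le}. The Adams operation $\psi^k$ is an endomorphism of $\KGL[1/k]$ \cite{Ri}. It acts on the tower, by $k^q$ on the $q$-th layer. The spectrum $f_0\KGL$ is very effective \cite{SO}, and $f_q\KGL=\Sigma^{2q,q}f_0\KGL$. Hence the Betti realization of $f_q\KGL$ is $(2q-1)$-connected, and $\pi_jf_q\KGL$ vanishes on local rings of smooth varieties for $j<q$ \cite{Mo}.
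\end{enumerate}

\subsection{Finite coefficients}

\begin{lemma}\label{finite}
Let $\alpha\in H^i(K,\Z/m)$ be the restriction of a class which vanishes, near $K$, outside an analytic subset of codimension at least $c$. Then:
\begin{enumerate}[(i)]
\item $\alpha=u^*\gamma$ for some model $V$ and some $\gamma\in N^c_{\rm alg}H^i(V,\Z/m)$;
\item $\alpha=\cl(x)$ for some $x\in H^i(R,\Z/m(i-c))$.
\end{enumerate}
\end{lemma}

\parag{Proof} Near $K$ the analytic subset is defined by some $f_1,\dots,f_r\in R$. By (T2), $\alpha$ comes from an \'etale class on $\mathrm{Spec}\,R$ which vanishes outside $\{f=0\}$. \'Etale cohomology commutes with the colimit of (T1). So the functions, the class and its vanishing descend to a model $V$.

Let $Z'$ be an irreducible component of $\{f=0\}\subset V$ of codimension $<c$. As $V$ is smooth, $u^{-1}(Z')$ has codimension $<c$ at each of its points. So $Z'$ does not meet $u(K)$. Let $h_1,\dots,h_s$ be equations of the union of all such components. They generate the unit ideal in $R$. Hence
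$$\Big\{(v,z)\in V\times\C^s\ \Big|\ \sum z_ah_a(v)=1\Big\}$$
is again a model. It is smooth over $V$, and on it $\{f=0\}$ has codimension at least $c$. This proves (i).

Let $Z$ be the support so obtained, put $q:=i-c$, and let $C$ be the cone of $\Z/m(q)\to R\varepsilon_*\Z/m$. Its cohomology sheaves are the $R^j\varepsilon_*\Z/m$ with $j>q$. Since $i-j<c$ for these $j$, (T3) gives $H^i_Z(V,C)=0$. So $\gamma$ lifts to $H^i(V,\Z/m(q))$, which proves (ii). \qed

Point (i) proves Theorem \ref{alg} for $\Lambda=\Z/m$.

\subsection{Integral coefficients}

We need two more lemmas. Put $q_0:=\lceil i/2\rceil$.

\begin{lemma}\label{index}
There is an integer $a\geq1$ with $aH^i(K,\Z)\subset\cl\,H^i(R,\Z(q_0))$.
\end{lemma}

\parag{Proof} The group $H^i(K,\Z)$ is finitely generated, so it suffices to reach a non-zero multiple of each class. For even $i$ we use the rational bijectivity of the Chern character and the equality $K_0(R)=K^0_{\rm top}(K)$. Note that $q_0!\,\mathrm{ch}_{q_0}$ is an integral polynomial in the Chern classes.

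For odd $i$, a non-zero multiple of the class is induced by a map from $K$ to $\C^{q_0}\setminus\{0\}\simeq S^i$, by Serre's theorem. We may take this map to be polynomial, by the Weierstrass theorem. Finally the generator of $H^i(\C^{q_0}\setminus\{0\},\Z)$ is motivic of weight $q_0$, by the localization sequence. \qed

The next lemma rests on the classical use of Adams operations to bound differentials (compare \cite{So}).

\begin{lemma}\label{kernel}
Let $i\leq2q$. There is an integer $b\geq1$, {\bf independent of $m$}, which annihilates the kernel of $\cl\colon H^i(R,\Z/m(q))\to H^i(K,\Z/m)$.
\end{lemma}

\parag{Proof} We may assume that $m$ is a prime power. Choose $k\in\{2,3\}$ prime to $m$, and put $\psi:=\psi^k$, $G_p:=f_p\KGL/m$ and $j:=2q-i\geq0$. Write $\pi_jG(R)$ for the colimit over all models of $[\Sigma^jV_+,G]$. Write $\pi_jG(K)$ for the corresponding group of $K$ with values in the Betti realization of $G$. Thus
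$$\pi_jG_0(R)=K_j(R;\Z/m),\qquad\pi_j(G_q/G_{q+1})(R)=H^i(R,\Z/m(q)).$$

Put $w:=\max(q,j+d)$. By (T6) and Zariski descent on the $d$-dimensional Noetherian scheme $\mathrm{Spec}\,R$, we have $\pi_{j-1}G_{w+1}(R)=0$. By (T6) we also have $\pi_jG_{w+1}(K)=0$. Consider the polynomials
$$P_+(t):=\prod_{q<p\leq w}(t-k^p),\qquad P_-(t):=\prod_{0\leq p<q}(t-k^p).$$
Filtering by the layers, we see that $P_+(\psi)$ annihilates $\pi_{j-1}G_{q+1}(R)$ and $\pi_jG_{q+1}(K)$, and that $P_-(\psi)$ annihilates $\pi_{j+1}(G_0/G_q)(R)$.

Let $x$ be in the kernel of $\cl$. We have $\psi x=k^qx$. So $P_+(k^q)x$ has zero boundary in $\pi_{j-1}G_{q+1}(R)$, and lifts to some $\xi\in\pi_jG_q(R)$. As $\cl(x)=0$, the realization of $\xi$ comes from $\pi_jG_{q+1}(K)$. Hence $P_+(\psi)\xi$ has zero realization. By (T5) its image in $\pi_jG_0(R)$ is zero, so it comes from $\pi_{j+1}(G_0/G_q)(R)$. Therefore $P_-(\psi)P_+(\psi)\xi=0$. Projecting to the $q$-th layer gives
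$$P_-(k^q)\,P_+(k^q)^2\,x=0.$$
We take for $b$ the absolute value of the product of these non-zero integers for $k=2$ and $k=3$. \qed

\parag{Proof of Theorem \ref{alg} for $\Lambda=\Z$} Put $q:=i-c$, so that $q\geq q_0$ and $i-q_0\geq c$. Take $a$ and $b$ as in the two lemmas and put $m:=a^2b$. By Lemmas \ref{finite} and \ref{index} there are
$$x\in H^i(R,\Z/m(q)),\qquad y\in H^i(R,\Z(q_0))$$
with $\cl(x)=\alpha\bmod m$ and $\cl(y)=a\alpha$. Denote reduction modulo $m$ by a bar. Lemma \ref{kernel} gives
$$b\,(ax-\tau^{q-q_0}\bar y)=0.$$
Choose a model $V$ on which $x$ and $y$ are defined and this relation holds. By (T4), $x$ and $y$ lift to motivic classes $x_Z$ and $y_Z$ with supports in an algebraic subset $Z\subset V$ of codimension at least $c$. The relation then says that
$$b\,(ax_Z-\tau^{q-q_0}\bar y_Z)=\partial\kappa\qquad\text{for some }\kappa\in H^{i-1}(V\setminus Z,\Z/m(q)).$$

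Let $\delta_m$ denote the integral Bockstein homomorphism. The class $\delta_m\kappa$ lies in $H^i(V\setminus Z,\Z(q))$. By (T4) it vanishes after we enlarge $Z$, keeping its codimension at least $c$. Then $\delta_m$ annihilates the left hand side above.

We now pass to singular cohomology with supports in $Z$. There $\tau^{q-q_0}\bar y_Z$ becomes the reduction of an integral class. So the image $x'\in H^i_Z(V,\Z/m)$ of $x_Z$ satisfies
$$\delta_a(x'\bmod a)=\frac ma\,\delta_m(x')=ab\,\delta_m(x')=0\quad\text{in }H^{i+1}_Z(V,\Z).$$
Hence $x'\bmod a$ lifts to $H^i_Z(V,\Z)$. This gives $\gamma_1\in N^c_{\rm alg}H^i(V,\Z)$ with $\alpha-u^*\gamma_1\in aH^i(K,\Z)$.

By Lemma \ref{index} and (T4), this difference is the pull-back of a class $\gamma_2\in N^c_{\rm alg}H^i(V',\Z)$ on another model $V'$. The class $\mathrm{pr}_1^*\gamma_1+\mathrm{pr}_2^*\gamma_2$ lies in $N^c_{\rm alg}H^i(V\times V',\Z)$ and pulls back to $\alpha$. \qed

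\section{Conclusion and applications}

\parag{Proof of Theorem \ref{A}} Each of (i) and (iii) clearly implies (ii). Assume (ii), and choose a homotopy equivalence between $X$ and a finite polyhedron. By Theorem \ref{alg}, $\alpha$ is a continuous pull-back of a class in $N^c_{\rm alg}H^i(V,\Lambda)$ for some smooth variety $V$. Corollary \ref{algsource} then gives (i) and (iii). \qed

In the following corollaries $X$ is a Stein manifold of finite homotopy type, and $\Lambda$ is $\Z$ or $\Z/m$.

\begin{cor}
A homotopy equivalence between two Stein manifolds of finite homotopy type preserves the coniveau filtration. In particular the filtration of $H^*(X,\Lambda)$ is the same for all Stein structures on the underlying manifold of $X$.
\end{cor}

\parag{Proof} Apply Theorem \ref{A} to the equivalence and to a homotopy inverse. \qed

The second corollary is an extension theorem for supports. It applies, for instance, to an arbitrarily thin regular neighborhood of a skeleton of $X$, whose analytic subsets do not in general extend to $X$.

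\begin{cor}
Let $\Omega\subset X$ be an open subset whose inclusion is a homotopy equivalence. A class $\alpha\in H^i(X,\Lambda)$ has coniveau at least $c$ if and only if $\alpha|_\Omega$ does.
\end{cor}

\parag{Proof} One implication is obtained by restriction. For the other, apply Theorem \ref{A} to a homotopy inverse $X\to\Omega$. \qed

The last one is a moving lemma for classes with supports.

\begin{cor}
We have $N^cH^i(X,\Lambda)\smile N^{c'}H^{i'}(X,\Lambda)\subset N^{c+c'}H^{i+i'}(X,\Lambda)$.
\end{cor}

\parag{Proof} If $\alpha$ and $\alpha'$ vanish outside $Z$ and $Z'$, then $\alpha\times\alpha'$ vanishes outside $Z\times Z'$. Apply Theorem \ref{A} to the diagonal map $X\to X\times X$. \qed

\end{document}
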